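\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\OS}{\mathcal{O}_{\mathcal{S}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\relhd}{rhd}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[The dimension of the Steinberg module]{The dimension of the Steinberg module of $\mathcal{S}$-arithmetic subgroups of $\mathrm{SL}_2$, by reduction to one tree}
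\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alvarado and Bravo recently proved that, over a global function field of characteristic $p$, the Steinberg module of an $\mathcal{S}$-arithmetic subgroup of $\mathrm{SL}_2$ without prime-to-$p$ torsion has projective and flat dimension $\#\mathcal{S}-1$. We give a short proof. Remove one factor from the product of the Bruhat-Tits trees, and tensor the chain complex of what remains with the Steinberg module. The result is a projective resolution of the right length, because of Serre's argument on the removed tree, which we reproduce in full. The same resolution gives the formulas of Alvarado and Bravo for the Euler-Poincar\'e characteristic. We also recover their results on maximal unipotent subgroups and on homological dimension.\\
\textbf{MSC codes:} primary 20J05, 20G30; secondary 11F75, 20E08.\\
\textbf{Keywords:} Steinberg module, arithmetic groups, function fields, trees, relative homology.
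\end{abstract}
\maketitle

\section{Introduction}\label{sec intro}

A group acting on a contractible complex inherits homological properties from the stabilizers of the cells (cf.\ \cite[Ch.~VII]{Brown}). For an $\cS$-arithmetic group over a function field, the usual complex is the product of the Bruhat-Tits buildings at all the places of $\cS$, where the stabilizers are finite. Serre used it to analyze the arithmetic subgroups of $\SL_2$ when $\cS$ is a single place \cite[Ch.~II]{Trees}. For several places, Stuhler determined the finiteness properties of these groups \cite{Stuhler}, and Bux, K\"ohl and Witzel settled the same question in higher rank \cite{BKW}.

Throughout, $k$ is a global field of characteristic $p>0$, and $\cS$ is a set of $s$ places of $k$, with $1\leq s<\infty$. We denote by $\OS$ the ring of elements of $k$ with no pole outside $\cS$. We fix a subgroup $G\subset\SL_2(k)$ commensurable with $\SL_2(\OS)$, and we assume that its torsion is \emph{$p$-primary}, that is, every element of finite order has $p$-power order. Each $P\in\cS$ gives a Bruhat-Tits tree $X_P$, and $G$ acts on $X=\prod_{P\in\cS}X_P$. The \emph{Steinberg module} is the module of divisors of degree zero on the set $\PP(k)$. It computes the homology of $G$ relative to the cusp stabilizers. For one place, its structure is classical.

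\begin{MainThm}[{\cite[Ch.~II, \S2.9]{Trees}}]\label{thm serre}
When $s=1$, the Steinberg module is a finitely generated projective $\ZZ[G]$-module.
\end{MainThm}

Serre's proof studies the cells with non-trivial stabilizer. They form a forest, with one tree for each point of $\PP(k)$. Two recent works carry out this study in higher dimension. B\"ockle and Chinthalagiri Venkata treat principal congruence subgroups of $\mathrm{GL}_r$ at one place \cite{BV}. Alvarado and Bravo treat $\SL_2$ at $s$ places, and show that the Steinberg module then has projective dimension $s-1$ \cite{AB}. They cover the subcomplex of cells of $X$ with non-trivial stabilizer by $s$-dimensional sectors, determine its components, prove with the nerve lemma that these are contractible, and extract a resolution from the relative chain complex. We know of no other proof in the literature.

The purpose of this article is to show that the topology of that subcomplex is not needed. The upper bound $s-1$ is a formal consequence of the argument for one tree.

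\section{Main results}\label{sec main}

We first fix the notation. Let $R$ be a non-zero commutative ring. Left and right $R[G]$-modules are identified through $g\mapsto g^{-1}$, and $\pd$ and $\fd$ stand for projective and flat dimension. The stabilizer of an object $x$ in a group $H$ is written $H_x$. For a non-empty family $\mathfrak{H}=\{H_\sigma\}$ of subgroups of $G$ and an $R[G]$-module $M$, put
\[
\Delta_{\mathfrak{H}}=\ker\Big(\bigoplus_\sigma R[G/H_\sigma]\to R\Big),\qquad
H_i(G\bmod H_\sigma,M)=\Tor_{i-1}^{R[G]}(\Delta_{\mathfrak{H}},M),
\]
where every coset is sent to $1$ and $\Tor_{-1}=0$. The relative homological dimension is $\relhd_R(G,H_\sigma)=\fd_{R[G]}\Delta_{\mathfrak{H}}+1$.

For $\xi\in\PP(k)$, let $U_\xi$ be the group of unipotent elements of $G_\xi$. Choose a set $\Sigma_0\subset\PP(k)$ meeting each $G$-orbit once. The family $\{G_\sigma\}_{\sigma\in\Sigma_0}$ gives the Steinberg module
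\[
\St=\ker\big(R[\PP(k)]\to R\big),
\]
and the family $\mathfrak{U}=\{U_\sigma\}_{\sigma\in\Sigma_0}$ gives a second module $\Delta_{\mathfrak{U}}$.

The six theorems below are due to Alvarado and Bravo, and have the same numbers and the same generality as in \cite{AB}. The first is the main one.

\begin{theorem}\label{thm pd}
We have $\pd_{R[G]}\St=\fd_{R[G]}\St=s-1$. Hence $\relhd_R(G,G_\sigma)=s$.
\end{theorem}

\begin{theorem}\label{thm fd U}
Suppose that $p$ is invertible in $R$. Then $\fd_{R[G]}\Delta_{\mathfrak{U}}=s-1$, that is, $\relhd_R(G,U_\sigma)=s$.
\end{theorem}

The next three involve the Euler-Poincar\'e characteristic
\begin{equation}\label{eq chi}
\chi(G)=\sum_{F}\frac{(-1)^{\dim F}}{\#G_F},
\end{equation}
with one term for each $G$-orbit of cells $F$ of $X$. Let $l_n$ be the number of orbits of $n$-cells with trivial stabilizer.

\begin{theorem}\label{thm chi}
The terms of \eqref{eq chi} with $G_F\neq 1$ add up to zero. The numbers $l_n$ are finite, and $\chi(G)=\sum_{n=0}^s(-1)^nl_n$.
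\end{theorem}

Let $D$ be a principal ideal domain. The rank $\rk_D$ of a $D$-module is its dimension after extension of scalars to the fraction field. We write $M_H$ for the coinvariants of $M$ under $H$.

\begin{theorem}\label{thm euler}
Let $M$ be a $D[G]$-module with $m=\rk_DM<\infty$. The groups $H_i(G\bmod G_\sigma,M)$ have finite rank, are zero unless $1\leq i\leq s$, and satisfy
\[
\sum_{i=1}^s(-1)^i\rk_DH_i(G\bmod G_\sigma,M)=\chi(G)\,m.
\]
\end{theorem}

\begin{theorem}\label{thm euler U}
Let $M$ be as in Th.~\ref{thm euler}, and suppose that $s\geq2$ and that $p$ is invertible in $D$. The groups $H_i(G\bmod U_\sigma,M)$ have finite rank, are zero unless $1\leq i\leq s$, and satisfy
\[
\sum_{i=1}^s(-1)^i\rk_DH_i(G\bmod U_\sigma,M)=\chi(G)\,m-\sum_{\sigma\in\Sigma_0}\rk_DM_{U_\sigma}.
\]
\end{theorem}

The last concerns the homological dimension $\hd_R(G)=\fd_{R[G]}R$. For $R=\mathbb{Q}$, see also \cite{Hughes}.

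\begin{theorem}\label{thm hd}
Suppose that $p$ is invertible in $R$. Then $\hd_R(G)=s$.
\end{theorem}

Our method is to write $X=T\times Y$, where $T$ is one of the trees and $Y$ is the product of the other $s-1$. Since $Y$ is contractible,
\[
0\to C_{s-1}(Y)\otimes_R\St\to\cdots\to C_0(Y)\otimes_R\St\to\St\to0
\]
is exact. The stabilizer of a cell of $Y$ acts on $T$ with finite stabilizers, and Serre's argument shows that $\St$ is projective over its group ring. So this is a projective resolution. The full proof of Th.~\ref{thm pd} uses only the basic properties of the trees and Dirichlet's unit theorem. We do not quote Th.~\ref{thm serre} or any result of \cite{AB}.

What we contribute is this resolution and its use. The ingredients are known. Prop.~\ref{prop tree}, and the pairing of vertices with edges in \S\ref{sec euler}, are Serre's \cite[Ch.~II, \S2.9]{Trees}. Bounding a dimension by means of cell stabilizers is the principle behind the inequality $\mathrm{cd}\,G\leq\sup_\tau(\mathrm{cd}\,G_\tau+\dim\tau)$ of \cite{SerreCoh}. Letting an $\cS$-arithmetic group act at only some of its places, with arithmetic stabilizers, is familiar from Ihara's decomposition of $\SL_2(\ZZ[1/p])$ \cite[Ch.~II, \S1.4]{Trees}; see \cite{Scalamandre} for a recent use over number fields. For the lower bounds we use the same tori as \cite[Rem.~5.5 and Lem.~5.3]{AB}, and \S\ref{sec unipotent} is a condensed form of the arguments of \cite[\S7]{AB}.

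\subsection*{Overview of the article}
Section~\ref{sec prelim} lists the standard facts we use. Section~\ref{sec tree} treats one tree, and Section~\ref{sec resolution} deduces Th.~\ref{thm pd}. The rest of the article is not needed for that theorem. Ths.~\ref{thm chi} and~\ref{thm euler} are proved in Section~\ref{sec euler}, and the three remaining ones in Section~\ref{sec unipotent}. Section~\ref{sec examples} illustrates the case of two places.

\section{Preliminaries on Bruhat-Tits trees}\label{sec prelim}

\subsection{On the action of \texorpdfstring{$G$ on $X$}{G on X}}
For a place $P$, let $\nu_P$ be its valuation, $k_P$ the completion, $\mathcal{O}_P\subset k_P$ the valuation ring and $q_P$ the order of the residue field. We use the following facts from \cite[Ch.~II, \S1 and Ch.~I, \S\S4.3, 6.1]{Trees}.
\begin{itemize}
\item[(T1)] The tree $X_P$ is $(q_P+1)$-regular. The group $\SL_2(k_P)$ acts on it without inversions, with an edge as fundamental domain. The vertex stabilizers are compact and open, and one of them is $\SL_2(\mathcal{O}_P)$. The set of ends of $X_P$ is equivariantly identified with $\PP(k_P)$.
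\item[(T2)] The fixed set of a finite group acting without inversions on a tree is a non-empty subtree.
\end{itemize}
We orient the edges of each $X_P$ invariantly. The cellular chain modules $C_j(-)$ of a product of these trees, taken with coefficients in $R$, are then permutation modules.

The ring $\OS$ is discrete in $\prod_{P\in\cS}k_P$. By (T1), the cells of $X$ therefore have finite stabilizers in $\SL_2(\OS)$, and hence in $G$.

\subsection{Finite subgroups and free abelian subgroups}
A unipotent element $u\neq1$ of $\SL_2(k)$ fixes exactly one point of $\PP(k)$, namely the line $\ker(u-1)$. Thus $U_\xi\cap U_\eta=1$ for $\xi\neq\eta$. Each $U_\xi$ embeds in $(k,+)$, so its finitely generated subgroups are finite $p$-groups.

\begin{lemma}\label{lem finite}
Every non-trivial finite subgroup $\Phi$ of $G$ is contained in some $U_\xi$.
\end{lemma}

\begin{proof}
By our hypothesis on torsion, $\Phi$ has order $p^n$ for some $n$. Its elements are unipotent, as $(g-1)^{p^n}=g^{p^n}-1=0$. Its center contains some $z\neq1$, and $\Phi$ preserves the only fixed point $\xi$ of $z$.
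\end{proof}

Dirichlet's unit theorem states that $\OS^*$ is finitely generated of rank $s-1$ \cite[Ch.~14]{Rosen}. It will supply the subgroups to which we apply the next lemma.

\begin{lemma}\label{lem lower}
Let $\Lambda\cong\ZZ^n$ be a subgroup of $G$ and let $N$ be an $R[G]$-module. If the trivial module $R$ is a direct summand of $N$ over $R[\Lambda]$, then $\fd_{R[G]}N\geq n$.
\end{lemma}

\begin{proof}
The group $H_n(\Lambda,N)$ has the summand $H_n(\ZZ^n,R)=R\neq0$, so $\fd_{R[\Lambda]}N\geq n$. Since $R[G]$ is free over $R[\Lambda]$, a flat resolution over $R[G]$ is also one over $R[\Lambda]$.
\end{proof}

\section{On the action of a stabilizer on one tree}\label{sec tree}

Fix a place $P_0\in\cS$, and set
\[
T=X_{P_0},\qquad Y=\prod_{P\in\cS\smallsetminus\{P_0\}}X_P.
\]
Then $X=T\times Y$, and $Y$ is a contractible, locally finite complex of dimension $s-1$. It is a point if $s=1$. In this section, $\tau$ is a cell of $Y$ and $H=G_\tau$. For each cell $c$ of $T$, the group $H_c=G_{c\times\tau}$ is finite.

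\begin{lemma}\label{lem unipotent}
For every $\xi\in\PP(k)$, we have $H\cap U_\xi\neq1$.
\end{lemma}

\begin{proof}
The ring $A=\mathcal{O}_{\{P_0\}}\subseteq\OS$ of functions with no pole outside $P_0$ has fraction field $k$. Clearing denominators, we find a nilpotent matrix $N\in M_2(A)$ with kernel $\xi$. Then $V=1+AN$ is an infinite subgroup of $\SL_2(A)$, whose elements are unipotent and fix $\xi$. As $A\subset\mathcal{O}_P$ for $P\neq P_0$, the group $V$ fixes a vertex of $Y$. By local finiteness, $V_\tau$ has finite index in $V$. So does $V\cap G$, by commensurability. Hence $V\cap H$ is infinite.
\end{proof}

For $i=0,1$, let $E_i(\tau)$ be the set of $i$-cells $c$ of $T$ with $H_c=1$. The $R[H]$-module $R[E_i(\tau)]$ is free.

\begin{proposition}[Serre]\label{prop tree}
There is an isomorphism of $R[H]$-modules
\[
\St\oplus R[E_0(\tau)]\cong R[E_1(\tau)].
\]
In particular, $\St$ is projective over $R[H]$.
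\end{proposition}

\begin{proof}
Let $T_{\mathrm{un}}\subseteq T$ be the subgraph of cells $c$ with $H_c\neq1$. For $\xi\in\PP(k)$, let $T_\xi\subseteq T_{\mathrm{un}}$ be the union of the fixed sets $T^u$, for $1\neq u\in H\cap U_\xi$. Such elements exist by Lemma~\ref{lem unipotent}, and any two of them generate a finite group. By (T2), the $T^u$ are non-empty subtrees that meet pairwise. So $T_\xi$ is non-empty and connected.

By Lemma~\ref{lem finite} applied to $H_c$, each cell $c$ of $T_{\mathrm{un}}$ lies in exactly one $T_\xi$, the one with $H_c\subseteq U_\xi$. The $T_\xi$ are therefore the components of $T_{\mathrm{un}}$. Since $hT_\xi=T_{h\xi}$ for $h\in H$, we get $\widetilde{H}_0(T_{\mathrm{un}};R)\cong\St$ over $R[H]$.

As $T$ is contractible, it follows that $H_1(T,T_{\mathrm{un}};R)\cong\St$ and $H_0(T,T_{\mathrm{un}};R)=0$. In terms of relative chains, this is an exact sequence
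\[
0\to\St\to R[E_1(\tau)]\to R[E_0(\tau)]\to0.
\]
It splits because its last term is free.
\end{proof}

\section{A resolution of \texorpdfstring{$\St$}{St} and its dimension}\label{sec resolution}

Let $Q_\bullet=C_\bullet(Y)\otimes_R\St$, with the diagonal action of $G$. Let $\mathcal{Y}_j$ be a set of representatives of the $G$-orbits of $j$-cells of $Y$.

\begin{proposition}\label{prop resolution}
The complex $Q_\bullet$ is a projective resolution of $\St$ over $R[G]$, of length $s-1$.
\end{proposition}

\begin{proof}
The complex $C_\bullet(Y)$ resolves $R$, and $\St$ is free over $R$. Hence $Q_\bullet$ resolves $\St$. Moreover,
\begin{equation}\label{eq induced}
Q_j=\bigoplus_{\tau\in\mathcal{Y}_j}R[G/G_\tau]\otimes_R\St\ \cong\ \bigoplus_{\tau\in\mathcal{Y}_j}R[G]\otimes_{R[G_\tau]}\St,
\end{equation}
through $gG_\tau\otimes x\mapsto g\otimes g^{-1}x$. Induction preserves projectivity, so $Q_j$ is projective by Prop.~\ref{prop tree}.
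\end{proof}

\begin{proof}[Proof of Th.~\ref{thm pd}]
The diagonal matrices of $\SL_2(\OS)$ form a copy of $\OS^*$. By the unit theorem, $G$ therefore contains a group $\Lambda\cong\ZZ^{s-1}$ of diagonal matrices. It fixes the points $0$ and $\infty$ of $\PP(k)$. Thus the map $R\to\St$, $1\mapsto[0]-[\infty]$, is $\Lambda$-equivariant, and taking the coefficient of $[0]$ is a $\Lambda$-equivariant left inverse. Lemma~\ref{lem lower} and Prop.~\ref{prop resolution} now give
\[
s-1\leq\fd_{R[G]}\St\leq\pd_{R[G]}\St\leq s-1.\qedhere
\]
\end{proof}

\section{Relative homology and the Euler-Poincar\'e characteristic}\label{sec euler}

We need one classical result of reduction theory, which is what gives a meaning to \eqref{eq chi}: the discrete subgroup $G$ of $\mathbf{G}=\prod_{P\in\cS}\SL_2(k_P)$ has finite covolume for a Haar measure $\mu$ (\cite{Harder}; see also \cite[Ch.~I, \S3.2]{Margulis}).

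\begin{lemma}\label{lem convergence}
The series \eqref{eq chi} converges absolutely, and each $l_n$ is finite.
\end{lemma}

\begin{proof}
Let $F$ be a cell of $X$, with stabilizer $K$ in $\mathbf{G}$. The $G$-orbits in $\mathbf{G}F$ correspond to the double cosets $GgK$, and $G\backslash GgK$ has measure $\mu(K)/\#G_{gF}$. Therefore
\begin{equation}\label{eq mass}
\sum_{F'\in G\backslash\mathbf{G}F}\frac1{\#G_{F'}}=\frac{\mu(G\backslash\mathbf{G})}{\mu(K)}<\infty.
\end{equation}
By (T1), there are finitely many $\mathbf{G}$-orbits of cells, whence the convergence. Each orbit counted by $l_n$ gives a term of absolute value $1$.
\end{proof}

The $G$-orbits of cells of $X$ are represented, once each, by the cells $c\times\tau$, where $\tau$ runs through $\bigcup_j\mathcal{Y}_j$ and $c$ through the cells of $T$ modulo $G_\tau$. Hence
\begin{equation}\label{eq aij}
l_n=\sum_{i+j=n}a_{ij},\qquad\text{where}\quad a_{ij}=\sum_{\tau\in\mathcal{Y}_j}\#\big(G_\tau\backslash E_i(\tau)\big)\quad(i=0,1).
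\end{equation}
In particular, the $a_{ij}$ are finite.

\begin{proof}[Proof of Th.~\ref{thm chi}]
By Lemma~\ref{lem convergence} we may rearrange \eqref{eq chi}. So it suffices to fix $\tau$ and to cancel in pairs the terms of the cells $c\times\tau$ with non-trivial stabilizer. We use the notation of \S\ref{sec tree}.

For a vertex $v$ of $T_\xi$, let $e(v)$ be the first edge of the ray from $v$ to the end $\xi$. The group $H_v\subseteq U_\xi$ fixes this ray, and there are no inversions, so $H_{e(v)}=H_v$ and $e(v)$ lies in $T_\xi$. Each edge of $T_\xi$ is $e(v)$ for exactly one $v$, namely its endpoint farther from $\xi$. Thus $v\mapsto e(v)$ is an $H$-equivariant bijection from the vertices of $T_{\mathrm{un}}$ to its edges. The terms of $v\times\tau$ and $e(v)\times\tau$ are opposite.
\end{proof}

\begin{proof}[Proof of Th.~\ref{thm euler}]
Take $R=D$. By \eqref{eq induced} and Prop.~\ref{prop tree},
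\begin{equation}\label{eq stably free}
Q_j\oplus D[G]^{a_{0j}}\cong D[G]^{a_{1j}}.
\end{equation}
So $Q_j\otimes_{D[G]}M$ has finite rank $(a_{1j}-a_{0j})m$. By Prop.~\ref{prop resolution}, we have $H_i(G\bmod G_\sigma,M)=H_{i-1}(Q_\bullet\otimes_{D[G]}M)$, which gives the finiteness and the vanishing. Since rank is additive, the alternating sum in the statement is
\[
\sum_{j=0}^{s-1}(-1)^{j+1}(a_{1j}-a_{0j})\,m=\sum_{n=0}^s(-1)^nl_n\,m=\chi(G)\,m,
\]
by \eqref{eq aij} and Th.~\ref{thm chi}.
\end{proof}

\section{Relative homology modulo the unipotent subgroups}\label{sec unipotent}

In this section $p$ is invertible in the coefficient ring. We start with the two statements on dimensions, which need two lemmas.

\begin{lemma}\label{lem flat}
The $R[G]$-module $R[G/U]$ is flat if $U$ is a finite subgroup of $G$ or one of the groups $U_\xi$.
\end{lemma}

\begin{proof}
If $U$ is finite, then it is a $p$-group, and $R[G/U]$ is the summand of $R[G]$ given by the idempotent $(\#U)^{-1}\sum_{u\in U}u$. The module $R[G/U_\xi]$ is the directed colimit of the $R[G/U]$ over the finite subgroups $U\subseteq U_\xi$.
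\end{proof}

\begin{lemma}\label{lem torus}
There is an embedding $\ZZ^s\hookrightarrow G$.
\end{lemma}

\begin{proof}
Pick a place $P'\notin\cS$. By weak approximation there is $f\in k$ with $\nu_{P'}(f)=-1$ and $\nu_P(f)>0$ for all $P\in\cS$. The polynomial $x^2-x-f$ has no root in $k$, because $\nu_{P'}(y^2-y)$ is non-negative or even for all $y\in k$. By Hensel's lemma it has two distinct roots in $k_P$ for each $P\in\cS$. So it defines a separable quadratic extension $\ell/k$ with $2s$ places above $\cS$.

Let $B$ be the integral closure of $\OS$ in $\ell$. By the unit theorem, the kernel $W$ of the norm $B^*\to\OS^*$ has rank at least $(2s-1)-(s-1)=s$. Choose a $k$-basis of $\ell$ inside $B$, and let $\Omega$ be its $\OS$-span. Multiplication on $\ell$ then embeds $W$ in $\SL_2(k)$. Take $0\neq d\in\OS$ with $dB\subseteq\Omega$. The elements of $W$ congruent to $1$ modulo $dB$ preserve $\Omega$, so they lie in $\SL_2(\OS)$. As $B/dB$ is finite, they form a subgroup of finite index. Hence $W\cap G$ has finite index in $W$.
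\end{proof}

\begin{proof}[Proof of Th.~\ref{thm hd}]
By Lemma~\ref{lem flat}, $C_\bullet(X)$ is a flat resolution of $R$ of length $s$. Lemmas~\ref{lem lower} and~\ref{lem torus} show that no shorter one exists.
\end{proof}

\begin{proof}[Proof of Th.~\ref{thm fd U}]
The module $\bigoplus_\sigma R[G/U_\sigma]$ is flat by Lemma~\ref{lem flat}. Hence $\Tor_i^{R[G]}(\Delta_{\mathfrak{U}},M)\cong H_{i+1}(G,M)$ for all $M$ and all $i\geq1$. Also $\Delta_{\mathfrak{U}}\neq0$, since it maps onto $\St$. The claim now follows from Th.~\ref{thm hd}.
\end{proof}

For Th.~\ref{thm euler U} we need the usual description of the cusp stabilizers.

\begin{lemma}\label{lem cusp}
For every $\xi\in\PP(k)$, we have $G_\xi/U_\xi\cong\ZZ^{s-1}$.
\end{lemma}

\begin{proof}
The eigenvalue on the line $\xi$ is a homomorphism $\lambda\colon G_\xi\to k^*$ with kernel $U_\xi$. Each $g\in G_\xi$ has a positive power in $\SL_2(\OS)$, so $\lambda(g)^{\pm1}$ are integral over $\OS$. Thus $\lambda(G_\xi)\subseteq\OS^*$.

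Let $\pi\in M_2(k)$ be a projector onto $\xi$, and take $0\neq d\in\OS$ with $d\pi\in M_2(\OS)$. On the finite-index subgroup of units $a\equiv1\pmod d$, the formula $a\mapsto a\pi+a^{-1}(1-\pi)$ defines a homomorphism to $\SL_2(\OS)$. It sends a smaller subgroup of finite index into $G_\xi$, and there it is a section of $\lambda$. So $\lambda(G_\xi)$ is finitely generated of rank $s-1$.

Finally, suppose that $\lambda(g)$ has finite order. Then a positive power of $g$ lies in $U_\xi$, so $g$ has finite order. By Lemma~\ref{lem finite} it is unipotent, and $\lambda(g)=1$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{thm euler U}]
Take $R=D$. The vanishing follows from Th.~\ref{thm fd U}. By \eqref{eq stably free}, the module $\St$ is finitely generated. Hence so is $D[\PP(k)]$, and $\Sigma_0$ is finite.

For a $D[G]$-module $N$, put $\theta(N)=\sum_i(-1)^i\rk_D\Tor_i^{D[G]}(N,M)$, provided that these ranks are finite and almost all zero. If $\theta$ is defined on two terms of a short exact sequence, then it is defined on the third, and it is additive. By Th.~\ref{thm euler} and Lemma~\ref{lem flat},
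\[
\theta(\St)=-\chi(G)\,m,\qquad\theta(D[G/U_\sigma])=\rk_DM_{U_\sigma}.
\]
Take the Koszul resolution of $D$ over $D[G_\sigma/U_\sigma]\cong D[\ZZ^{s-1}]$, and induce it from $G_\sigma$ to $G$. This resolves $D[G/G_\sigma]$, with $\binom{s-1}{j}$ copies of $D[G/U_\sigma]$ in degree $j$. Since $s\geq2$, we get $\theta(D[G/G_\sigma])=0$.

The sequence defining $\St$ now gives $\theta(D)=\chi(G)\,m$. The sequence defining $\Delta_{\mathfrak{U}}$ then shows that $\theta(\Delta_{\mathfrak{U}})$ is defined and equals $\sum_\sigma\rk_DM_{U_\sigma}-\chi(G)\,m$. The alternating sum in the statement is $-\theta(\Delta_{\mathfrak{U}})$.
\end{proof}

\section{Examples}\label{sec examples}

\begin{example}
Let $s=2$, so that $Y$ is a tree. For any $R[G]$-module $M$, Prop.~\ref{prop resolution} presents the relative homology as the kernel and cokernel of one map:
\[
0\to H_2(G\bmod G_\sigma,M)\to\bigoplus_{e\in\mathcal{Y}_1}\St\otimes_{R[G_e]}M\to\bigoplus_{v\in\mathcal{Y}_0}\St\otimes_{R[G_v]}M\to H_1(G\bmod G_\sigma,M)\to0.
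\]
\end{example}

\begin{example}
Normalize $\mu$ so that the stabilizer in $\mathbf{G}$ of an $s$-cell has measure $1$. In $\SL_2(k_P)$, an edge stabilizer has index $q_P+1$ in the stabilizer of either endpoint. Summing \eqref{eq mass} with signs over the faces of an $s$-cell gives the familiar formula
\[
\chi(G)=\mu(G\backslash\mathbf{G})\prod_{P\in\cS}\Big(\frac{2}{q_P+1}-1\Big).
\]
For $s=2$ this number is positive, so Th.~\ref{thm euler} gives $\rk_DH_2(G\bmod G_\sigma,M)\geq\chi(G)\,m>0$ whenever $0<m<\infty$. The relative homology with coefficients of finite rank is therefore not always concentrated in degree $1$. This answers the question in \cite[Rem.~6.6]{AB}.
\end{example}

\end{document}
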